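\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\ii{{\mathbf i}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Hadamard matrices of order $4(2q^2+1)$]{Hadamard matrices of order $4(2q^2+1)$ for all prime powers $q\equiv 3\pmod 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\equiv 3\pmod 8$ be a prime power. We show that $\Z_2\times(\F_{q^2},+)$ contains a difference family with parameters $(2q^2;q^2,q^2,q^2,q^2-1;2q^2-2)$, and hence that a Hadamard matrix of order $4(2q^2+1)$ exists. Leung, Momihara and Xiang proved this under the further assumption that $q=12c^2+4c+3$ for an integer $c$. The same method gives Hadamard matrices of orders $4(4q^2+1)$ and $4(4q^2+3)$ for every prime power $q\equiv 3\pmod 8$.
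\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries $\pm1$ and pairwise orthogonal rows is called a {\it Hadamard matrix}. Apart from $1$ and $2$, only multiples of $4$ can occur as orders, and the Hadamard conjecture predicts that all of them do. We refer to \cite{EKLO} for the present state of the problem. Since the order of a Hadamard matrix can always be doubled, the essential orders are those of the form $4t$ with $t$ odd. Several families of such orders come from the field $\F_{q^2}$. Xia and Liu \cite{XL91,XL96} obtained the order $4q^2$ for prime powers $q\equiv1\pmod4$ and $q\equiv 3\pmod 8$. Their blocks are unions of lines and half lines of the affine plane $\F_{q^2}$, a point of view developed in \cite{X98} and \cite{LMS06}.

Let $G$ be a finite abelian group. We regard subsets of $G$ as elements of the group ring $\Z[G]$, and we extend characters of $G$ linearly to the group ring. For $B\subseteq G$, let $B^{(-1)}$ be the set of inverses of the elements of $B$. Subsets $B_0,\ldots,B_3$ of sizes $k_0,\ldots,k_3$, called {\it blocks}, form a {\it difference family with parameters $(|G|;k_0,k_1,k_2,k_3;\lambda)$} if every nonidentity element of $G$ has coefficient $\lambda$ in $\sum_{i=0}^3B_iB_i^{(-1)}$. The order in which the blocks are listed is immaterial. We are concerned with the parameters
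\begin{equation}\label{eq:par}
(2n;\,n,n,n,n-1;\,2n-2).
\end{equation}
The Wallis--Whiteman array turns any difference family with these parameters in an abelian group into a Hadamard matrix of order $4(2n+1)$; see \cite[Theorem~4.17]{WSW}, or \cite[Theorem~5 and Section~3]{EKLO}. The earlier general constructions are collected below.

\begin{theorem}\label{thm:known}
A difference family with parameters \eqref{eq:par} exists in each of the following cases:
\begin{itemize}
\item[(1)] {\em \cite{W72}} $n$ and $2n-1$ are odd prime powers.
\item[(2)] {\em \cite{S75}} $2n+1$ is a prime power, and $n=2^s(r+1)$ with $s\ge0$ and $r$ an odd prime power.
\item[(3)] {\em \cite{S75}} $n\equiv1\pmod4$, and $n$ and $n-2$ are prime powers.
\item[(4)] {\em \cite{LM18}} $n=r^4$ or $n=9r^4$ with $r$ odd.
\item[(5)] {\em \cite{LM18}} $n=q^2$ for a prime power $q\equiv1\pmod4$.
\item[(6)] {\em \cite{LMX}} $n=q^2$ for a prime power $q=12c^2+4c+3$, $c\in\Z$.
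\end{itemize}
\end{theorem}

Case (6), due to Leung, Momihara and Xiang, is our starting point. The prime powers it covers form a thin subset of those congruent to $3$ modulo $8$, and it is not known whether this subset is infinite. Our first result removes the quadratic condition on $q$. It also provides a second series with the parameters \eqref{eq:par}.

\begin{theorem}\label{thm:DF}
Let $q\equiv3\pmod8$ be a prime power. There is a difference family with parameters \eqref{eq:par}
\begin{itemize}
\item[(a)] in $\Z_2\times(\F_{q^2},+)$, with $n=q^2$, and
\item[(b)] in $\Z_4\times(\F_{q^2},+)$, with $n=2q^2$.
\end{itemize}
\end{theorem}

These families account for the first two orders in the next theorem. The third comes from $\Z_2^2\times(\F_{q^2},+)$ and an array with a border of width $12$.

\begin{theorem}\label{thm:H}
For every prime power $q\equiv3\pmod8$ there are Hadamard matrices of orders
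\[
4(2q^2+1),\qquad 4(4q^2+1)\qquad\text{and}\qquad 4(4q^2+3).
\]
\end{theorem}

All three families are infinite, by Dirichlet's theorem. Together with Theorem~\ref{thm:known}(5), we get a Hadamard matrix of order $4(2q^2+1)$ for every odd prime power $q\not\equiv7\pmod 8$. According to the counts in \cite{LMX}, Theorem~\ref{thm:DF} applies to $166181$ values $q<10^7$, compared with $386$ for Theorem~\ref{thm:known}(6). For example, $n=67^2$ falls under none of the cases of Theorem~\ref{thm:known}; here $2n-1=47\cdot191$, $2n+1=3\cdot41\cdot73$ and $n-2=7\cdot641$.

When $4q^2+1$ is itself a prime power, the order $4(4q^2+1)$ also follows from \cite{XL96} and a theorem of Miyamoto \cite{M91}. Matrices of order $4(4q^2+3)$ were found by computer for $q=19$ and $q=23$ by Egan, Kotsireas, London and \'O Cath\'ain \cite{EKLO}, over the group $\Z_2^2\times\F_{q^2}$, and these two examples suggested our third family. Its members for $q=11$ and $q=19$ have orders $1948$ and $5788$. Both orders were open until 2026, and both are listed in \cite{EKLO} among those reached only by computer search.

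Like \cite{XL96,X98,LMS06,LMX}, we build the blocks from lines through the origin and cyclotomic classes, here of order $8$. The splitting of a block into two parts by means of an involution is also a known device; see for instance \cite{M91}. What is new is the arrangement of the pieces. In \cite{LMX}, two blocks made from a Paley type partial difference set leave an error term, which the other two blocks cancel only when the cyclotomic numbers satisfy a linear relation. In our blocks all mixed terms cancel identically, and the Gauss periods enter only through a sum of squares whose value is given by Parseval's identity. No cyclotomic numbers are needed.

\section{The construction}

From now on $q=8m+3$ is a prime power, $F=(\F_{q^2},+)$, and $\omega$ generates $\F_{q^2}^\ast$. We write $\delta$ for the identity of the ring $\Z[F]$, that is, for the subset $\{0\}$. For integers $j$ and $0\le i\le q$, put
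\[
C_j=\omega^j\langle\omega^8\rangle,\qquad S_i=\omega^i\F_q .
\]
The $S_i$ are the $q+1$ lines through the origin. Since $4\mid q+1$, the set $C_j\cup C_{j+4}$ consists of the nonzero points on the $2m+1$ lines $S_i$ with $i\equiv j\pmod4$. In $\Z[F]$ define
\[
O_j=C_j-C_{j+4}\quad(j\in\Z),\qquad W_j=\sum_{l=0}^{2m}(-1)^lS_{j+4l}\quad (j=0,1,2,3).
\]
Both $O_j$ and $W_j$ have coefficients $\pm1$ on $C_j\cup C_{j+4}$ and vanish at all other nonzero points. The coefficient of the origin is $0$ in $O_j$ and $1$ in $W_j$.

A group ring element all of whose coefficients are $\pm1$ will be called a {\it sign element}. The remarks just made prove the following.

\begin{lemma}\label{lem:sign}
A linear combination of $\delta,O_0,\ldots,O_3,W_0,\ldots,W_3$ is a sign element provided that
\begin{itemize}
\item[(i)] for each $j$, exactly one of $O_j$ and $W_j$ occurs in it, with coefficient $\pm1$, and
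\item[(ii)] the coefficients of $\delta,W_0,W_1,W_2,W_3$ add up to $\pm1$.
\end{itemize}
\end{lemma}

For sign elements $f_0,f_1,f_2,f_3\in\Z[G]$ and a character $\chi$ of $G$, we write
\[
\chi(f)=(\chi(f_0),\chi(f_1),\chi(f_2),\chi(f_3)),\qquad \|\chi(f)\|^2=\sum_{i=0}^3|\chi(f_i)|^2 .
\]
The next two propositions reduce our theorems to statements about these vectors.

\begin{proposition}\label{prop:DF}
Let $G$ be an abelian group of order $2n$, and let $f_i=G-2B_i$, where $B_i\subseteq G$ for $i=0,1,2,3$. Suppose that $\chi(f)=(2,0,0,0)$ for the trivial character, and that $\|\chi(f)\|^2=4(2n+1)$ for every other character. Then the $B_i$ form a difference family with parameters \eqref{eq:par}.
\end{proposition}

\begin{proof}
The trivial character gives $|B_0|=n-1$ and $|B_1|=|B_2|=|B_3|=n$. Therefore $\sum_i|B_i|^2=(2n-2)\cdot 2n+(2n+1)$. For nontrivial $\chi$ we have $\sum_i|\chi(B_i)|^2=2n+1$. Hence $\sum_iB_iB_i^{(-1)}$ and $(2n-2)G+(2n+1)\cdot 0_G$ agree under all characters, and so they are equal.
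\end{proof}

The second proposition is an instance of the bordering by cosets described in \cite[Section~3]{EKLO}, which was extracted there from matrices of Alp\"oge, Voinov and Reynolds-Haertle. In that description the border is part of the hypothesis, so we construct one explicitly.

\begin{proposition}\label{prop:border}
Let $G=\Z_2^2\times F$ and $v=|G|$, and let $f_0,\ldots,f_3\in\Z[G]$ be sign elements. Suppose that $\chi(f)=(0,2,2,2)$ for the three nontrivial characters of $G$ that are trivial on $F$, and that $\|\chi(f)\|^2=4v+12$ for all other characters, including the trivial one. Then there is a Hadamard matrix of order $4v+12$.
\end{proposition}

\begin{proof}
Let $A_i$ be the matrix indexed by $G$ whose $(g,g')$ entry is the coefficient of $g'-g$ in $f_i$, and let $R$ be the permutation matrix of $g\mapsto-g$. The Goethals--Seidel array \cite{GS70}
\[
M=\begin{pmatrix}
A_0&A_1R&A_2R&A_3R\\
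-A_1R&A_0&A_3^\top R&-A_2^\top R\\
-A_2R&-A_3^\top R&A_0&A_1^\top R\\
-A_3R&A_2^\top R&-A_1^\top R&A_0
\end{pmatrix}
\]
satisfies $MM^\top=I_4\otimes\sum_iA_iA_i^\top$, because the $A_i$ and their transposes commute and $RA_iR=A_i^\top$. A character $\chi$, viewed as a column vector, is an eigenvector of $A_i$ and of $A_i^\top$, with eigenvalues $\chi(f_i)$ and $\overline{\chi(f_i)}$.

Let $\chi_h$, $h\in\Z_3$, be the three characters singled out in the statement. They are pairwise orthogonal $\pm1$ vectors fixed by $R$. Let $\mathcal V=\R^4\otimes\langle\chi_0,\chi_1,\chi_2\rangle$, and let $\Pi$ be the orthogonal projection onto this $12$-dimensional space. The hypotheses give
\begin{equation}\label{eq:M}
MM^\top=(4v+12)I-4v\Pi,\qquad M(\xi\otimes\chi_h)=2\,T\xi\otimes\chi_h\quad(\xi\in\R^4),
\end{equation}
where
\[
T=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},\qquad T^\top T=3I_4 .
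\]
For $\alpha=\pm1$ put $d_\alpha=(1,\alpha,0,0)^\top$ and $e_\alpha=(0,0,1,\alpha)^\top$. For $\alpha,\beta\in\{\pm1\}$ we have
\begin{equation}\label{eq:T}
\begin{gathered}
d_\beta^\top Td_\alpha=e_\beta^\top Te_\alpha=\alpha-\beta,\\
d_\beta^\top Te_\alpha=-e_\beta^\top Td_\alpha=(1+\alpha)+\beta(1-\alpha)\in\{\pm2\}.
\end{gathered}
\end{equation}
Let $X$ and $Y$ be the $4v\times12$ matrices with columns
\[
X_{h,\alpha,s}=d_\alpha\otimes\chi_h+s\,e_\alpha\otimes\chi_{h+1},\qquad
Y_{h,\alpha,s}=d_\alpha\otimes\chi_h+s\,e_{-\alpha}\otimes\chi_{h+1},
\]
for $h\in\Z_3$ and $\alpha,s\in\{\pm1\}$. The columns of each matrix are pairwise orthogonal $\pm1$ vectors in $\mathcal V$. Thus $X^\top X=Y^\top Y=4vI_{12}$ and $YY^\top=4v\Pi$. By \eqref{eq:M} and \eqref{eq:T},
\[
\frac1{2v}\,Y_{h',\beta,s'}^\top\, M\,X_{h,\alpha,s}=
\begin{cases}
(\alpha-\beta)+ss'(\alpha+\beta)&\text{if }h'=h,\\
s\,d_\beta^\top Te_\alpha&\text{if }h'=h+1,\\
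s'\,e_{-\beta}^\top Td_\alpha&\text{if }h'=h-1,
\end{cases}
\]
and this is $\pm2$ in every case. So the $12\times12$ matrix $L$ defined by $L^\top=-\frac1{4v}Y^\top MX$ has entries $\pm1$.

The columns of $MX$ lie in $\mathcal V$, so $MX=\Pi MX=-YL^\top$. Using \eqref{eq:M} and $T^\top T=3I_4$, we get
\[
4vLL^\top=(MX)^\top(MX)=12X^\top X=48vI_{12}.
\]
We have shown that
\[
LL^\top+X^\top X=(4v+12)I,\qquad YL^\top+MX=0,\qquad YY^\top+MM^\top=(4v+12)I .
\]
Hence $\begin{pmatrix}L&X^\top\\Y&M\end{pmatrix}$ is a Hadamard matrix.
\end{proof}

We now define four sign elements in $\Z[K\times F]$ for each of $K=\Z_2$, $\Z_4$ and $\Z_2^2$. The group $K$ is written multiplicatively inside the group ring. Throughout,
\[
P=W_0-W_1+W_2-W_3 .
\]

\medskip
\noindent{\bf The group $K=\Z_2$.} Let $K=\langle z\rangle$, and put $f_i=(1+z)U_i+(1-z)V_i$, with $U_i,V_i\in\Q[F]$ as follows.
\begin{equation}\label{eq:I}
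\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
i&U_i&V_i\\\hline
0&\delta+O_2&O_0+W_1-W_3\\
1&P&\delta\\
2&\frac12(O_3-O_1+W_1-W_3)&\frac12(O_1+O_3+W_1+W_3)+W_0-W_2\\
3&\frac12(O_3-O_1-W_1-W_3)+W_2&\frac12(O_1+O_3-W_1+W_3)+W_0
\end{array}
\end{equation}
Since $f_i=(U_i+V_i)+z(U_i-V_i)$, we need $U_i\pm V_i$ to be sign elements. Lemma~\ref{lem:sign} gives this directly for $i=0,1$. It also applies for $i=2,3$, because
\begin{align*}
U_2+V_2&=W_0+W_1-W_2+O_3,& U_2-V_2&=-W_0-O_1+W_2-W_3,\\
U_3+V_3&=W_0-W_1+W_2+O_3,& U_3-V_3&=-W_0-O_1+W_2-W_3 .
\end{align*}

\medskip
\noindent{\bf The group $K=\Z_4$.} Let $K=\langle y\rangle$ and $z=y^2$. Put
\begin{equation}\label{eq:f4}
f_i=(1+z)(U_i+yU_i')+(1-z)(V_i+yV_i'),
\end{equation}
with the following entries.
\begin{equation}\label{eq:II}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l||l|l}
i&U_i&V_i&U_i'&V_i'\\\hline
0&\delta+O_1+O_3&W_0-W_2&O_2&W_0+W_1-W_3\\
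1&O_1+W_0-W_3&\delta+O_2&O_0&W_1+W_2-W_3\\
2&O_0&O_1-O_3+W_2&-O_3+W_0-W_1&W_2\\
3&W_0+W_1-W_3&O_2&O_0-W_2&W_3-W_1
\end{array}
\end{equation}

\medskip
\noindent{\bf The group $K=\Z_2^2$.} Let $K=\langle y,z\rangle$. Define $f_i$ by \eqref{eq:f4} again, now with the following entries.
\begin{equation}\label{eq:III}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l||l|l}
i&U_i&V_i&U_i'&V_i'\\\hline
0&W_3&O_0+O_1+O_2&O_3+W_0+W_1-W_2&0\\
1&0&\delta+P&-\delta+O_1&O_0-O_2-O_3\\
2&O_0&\delta+O_1-W_2+W_3&-\delta+P&0\\
3&O_2&\delta+O_3-W_0+W_1&-\delta-P&0
\end{array}
\end{equation}
In this table $0$ is the zero of the group ring.

In \eqref{eq:f4} the coefficients of $1,z,y,yz$ are $U_i+V_i$, $U_i-V_i$, $U_i'+V_i'$ and $U_i'-V_i'$. In each row of \eqref{eq:II} and \eqref{eq:III} these four elements satisfy the conditions of Lemma~\ref{lem:sign}. So the $f_i$ are sign elements in all three cases. What is left is to compute their character values.

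\begin{theorem}\label{thm:char}
The elements $f_i$ given by \eqref{eq:I} satisfy the hypotheses of Proposition~\ref{prop:DF} with $n=q^2$, and those given by \eqref{eq:II} satisfy them with $n=2q^2$. The elements given by \eqref{eq:III} satisfy the hypotheses of Proposition~\ref{prop:border}.
\end{theorem}

\section{Proof of Theorem~\ref{thm:char}}

The trivial character of $F$ sends $\delta$, $O_j$ and $W_j$ to $1$, $0$ and $q$, respectively. The other characters are described by the next lemma, in which $\ii=\sqrt{-1}$. The part concerning the $O_j$ is a weak form of the classical evaluation of octic Gauss sums (see \cite{BEW}), and it has a short direct proof.

\begin{lemma}\label{lem:values}
Let $\psi$ be a nontrivial character of $F$, and define $x_j$ and $w_j$ by
\[
\psi(O_j)=\ii qx_j,\qquad \psi(W_j)=qw_j .
\]
There is an index $c\in\{0,1,2,3\}$ such that $w_c=\pm1$ and $w_j=0$ for $j\ne c$. Moreover, there are real numbers $a,b$ with $a^2+2b^2=1$ such that
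\begin{equation}\label{eq:x}
(x_0,x_1,x_2,x_3)=
\begin{cases}
(0,\,b,\,a,\,-b)&\text{if }c=0,\\
(b,\,0,\,b,\,a)&\text{if }c=1,\\
(a,\,b,\,0,\,b)&\text{if }c=2,\\
(-b,\,a,\,b,\,0)&\text{if }c=3.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the canonical additive character of $\F_{q^2}$, and choose $k$ with $\psi(u)=\phi(\omega^ku)$ for all $u$. We have $\psi(S_i)=q$ if $\Tr_{q^2/q}(\omega^{i+k})=0$, and $\psi(S_i)=0$ otherwise. The trace vanishes exactly when $\omega^{(i+k)(q-1)}=-1$, that is, when
\[
i+k\equiv (q+1)/2=4m+2\pmod{q+1}.
\]
Precisely one $i\in\{0,\ldots,q\}$ satisfies this. The first assertion follows, with $c+k\equiv2\pmod4$.

Put $\eta_j=\phi(O_j)$, so that $\psi(O_j)=\eta_{j+k}$ and $\eta_{j+4}=-\eta_j$. Since $(q^2-1)/2\equiv4\pmod 8$, we have $-1\in C_4$. Hence $\overline{\eta_j}=\eta_{j+4}=-\eta_j$, and the $x_j$ are real.

The map $u\mapsto u^q$ preserves $\phi$ and takes $C_j$ onto $C_{3j}$, so $\eta_{3j}=\eta_j$. In particular $\eta_1=\eta_3$ and $\eta_5=\eta_7$. Also $\eta_2=\eta_6=-\eta_2$, whence $\eta_2=\eta_6=0$. As $c+k\equiv2$ or $6\pmod8$, we obtain
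\[
x_c=0,\qquad x_{c-1}=x_{c+1}.
\]
Together with $x_{j+4}=-x_j$, this gives \eqref{eq:x} for some real $a$ and $b$.

Finally, $|\eta_j|$ depends only on $j$ modulo $4$. So $\sum_{j=0}^3|\psi(O_j)|^2$ has the same value for all $q^2-1$ nontrivial characters $\psi$, and it is $0$ for the trivial one. By Parseval's identity its sum over all characters is $q^2(q^2-1)$. The common value is therefore $q^2$, which means that $a^2+2b^2=1$.
\end{proof}

\begin{lemma}\label{lem:id}
In the notation of Lemma~\ref{lem:values}, let
\[
\mu=2w_0^2+w_1^2+w_3^2,\qquad \nu=2w_2^2+w_1^2+w_3^2 .
\]
Then $w_iw_j=0$ for $i\ne j$, and
\begin{gather}
\sum_{j=0}^3x_j^2=\sum_{j=0}^3w_j^2=1,\qquad \mu+\nu=2,\label{eq:id1}\\
2x_2^2+(x_1-x_3)^2=\mu,\qquad 2x_0^2+(x_1+x_3)^2=\nu,\label{eq:id2}\\
x_0x_1+x_1x_2+x_2x_3-x_3x_0=0,\label{eq:id3}\\
w_2x_2=w_2(x_1-x_3)=0.\label{eq:id4}
\end{gather}
\end{lemma}

\begin{proof}
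For $c=0,1,2,3$ the pair $(\mu,\nu)$ equals $(2,0)$, $(1,1)$, $(0,2)$ and $(1,1)$, respectively. Each identity now follows by substituting the four vectors in \eqref{eq:x} and using $a^2+2b^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\chi$ be a character of $K\times F$, and let $\psi$ be its restriction to $F$. When $\psi$ is nontrivial, the terms $\delta$ and $W_j$ have real values and the terms $O_j$ have purely imaginary values. We then put $\epsilon=\psi(P)/q=w_0-w_1+w_2-w_3$, so that $\epsilon^2=1$. The relations $w_iw_j=0$ for $i\neq j$ and \eqref{eq:id1} will be used without comment.

\medskip
\noindent{\it Case 1: $K=\Z_2$.} Here $\chi(f_i)=2\psi(U_i)$ if $\chi(z)=1$, and $\chi(f_i)=2\psi(V_i)$ if $\chi(z)=-1$.

Suppose that $\psi$ is trivial. Then \eqref{eq:I} gives $\chi(f)=(2,0,0,0)$ if $\chi(z)=1$, and $\chi(f)=2(0,1,q,q)$ if $\chi(z)=-1$. The latter vector has squared norm $4(2q^2+1)$.

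Suppose that $\psi$ is nontrivial. By \eqref{eq:id2},
\begin{align*}
\sum_{i=0}^3|\psi(U_i)|^2
&=1+q^2\Big(x_2^2+\tfrac12(x_1-x_3)^2\Big)+q^2\Big(\epsilon^2+\tfrac12(w_1^2+w_3^2)+w_2^2\Big)\\
&=1+q^2\cdot\frac\mu2+q^2\Big(1+\frac\nu2\Big)=2q^2+1,\\
\sum_{i=0}^3|\psi(V_i)|^2
&=1+q^2\Big(x_0^2+\tfrac12(x_1+x_3)^2\Big)+q^2\Big(2w_0^2+\tfrac32(w_1^2+w_3^2)+w_2^2\Big)\\
&=1+q^2\cdot\frac\nu2+q^2\Big(1+\frac\mu2\Big)=2q^2+1 .
\end{align*}
Thus $\|\chi(f)\|^2=4(2q^2+1)$ for every nontrivial $\chi$.

\medskip
\noindent{\it Case 2: $K=\Z_4$.} For some $t=\pm1$, either $\chi(y)=t$ and $\chi(f_i)=2\psi(U_i+tU_i')$, or $\chi(y)=t\ii$ and $\chi(f_i)=2\psi(V_i)+2t\ii\,\psi(V_i')$.

Suppose that $\psi$ is trivial. Then \eqref{eq:II} gives
\[
\chi(f)=
\begin{cases}
(2,0,0,0)&\text{if }\chi(y)=1,\\
2(1,\,0,\,0,\,2q)&\text{if }\chi(y)=-1,\\
2(t\ii q,\ 1+t\ii q,\ q+t\ii q,\ 0)&\text{if }\chi(y)=t\ii .
\end{cases}
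\]
The last two vectors have squared norm $4(4q^2+1)$.

Suppose that $\psi$ is nontrivial and $\chi(y)=t$. The squares of the real parts of the numbers $\chi(f_i)/2$ add up to
\[
1+q^2\big((w_0-w_3)^2+(w_0-w_1)^2+(w_0+w_1-w_3-tw_2)^2\big)=1+q^2(\mu+1).
\]
The squares of their imaginary parts add up to $q^2$ times
\begin{align*}
&(x_1+x_3+tx_2)^2+(x_1+tx_0)^2+(x_0-tx_3)^2+x_0^2\\
&\qquad=2x_0^2+(x_1+x_3)^2+\sum_{j=0}^3x_j^2+2t(x_0x_1+x_1x_2+x_2x_3-x_3x_0),
\end{align*}
which is $\nu+1$ by \eqref{eq:id2} and \eqref{eq:id3}. The total is $4q^2+1$.

Suppose that $\psi$ is nontrivial and $\chi(y)=t\ii$. Now the squares of the real parts add up to $1+q^2(w_0^2+2w_2^2)$. The squares of the imaginary parts add up to $q^2$ times
\begin{align*}
&(w_0+w_1-w_3)^2+\big(x_2+t(w_1+w_2-w_3)\big)^2\\
&\qquad\qquad+(x_1-x_3+tw_2)^2+\big(x_2+t(w_3-w_1)\big)^2\\
&\qquad=2x_2^2+(x_1-x_3)^2+2tw_2(x_2+x_1-x_3)+w_0^2+3w_1^2+2w_2^2+3w_3^2 .
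\end{align*}
By \eqref{eq:id2} and \eqref{eq:id4}, the total is
\[
1+q^2(\mu+2w_0^2+3w_1^2+4w_2^2+3w_3^2)=1+q^2(\mu+\nu+2)=4q^2+1 .
\]
Thus $\|\chi(f)\|^2=4(4q^2+1)$ for every nontrivial $\chi$.

\medskip
\noindent{\it Case 3: $K=\Z_2^2$.} Here $4v+12=4(4q^2+3)$. Put $t=\chi(y)$. We have $\chi(f_i)=2\psi(U_i+tU_i')$ if $\chi(z)=1$, and $\chi(f_i)=2\psi(V_i+tV_i')$ if $\chi(z)=-1$.

Suppose that $\psi$ is trivial. Then \eqref{eq:III} gives $\chi(f)=2(q+tq,-t,-t,-t)$ if $\chi(z)=1$, and $\chi(f)=(0,2,2,2)$ if $\chi(z)=-1$. So $\chi(f)=(0,2,2,2)$ for the three nontrivial characters, while the trivial character has $\|\chi(f)\|^2=16q^2+12$.

Suppose that $\psi$ is nontrivial and $\chi(z)=1$. The squares of the real parts of the numbers $\chi(f_i)/2$ add up to
\[
q^2\big(w_3+t(w_0+w_1-w_2)\big)^2+1+(1-q\epsilon)^2+(1+q\epsilon)^2=3q^2+3 .
\]
The squares of the imaginary parts add up to $q^2(x_3^2+x_1^2+x_0^2+x_2^2)=q^2$.

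Suppose that $\psi$ is nontrivial and $\chi(z)=-1$. The squares of the real parts add up to
\[
(1+q\epsilon)^2+\big(1-q(w_2-w_3)\big)^2+\big(1-q(w_0-w_1)\big)^2=2q^2+3,
\]
since the terms linear in $q$ cancel. The squares of the imaginary parts add up to $q^2$ times
\begin{align*}
&(x_0+x_1+x_2)^2+(x_0-x_2-x_3)^2+x_1^2+x_3^2\\
&\qquad=2\sum_{j=0}^3x_j^2+2(x_0x_1+x_1x_2+x_2x_3-x_3x_0),
\end{align*}
which is $2$ by \eqref{eq:id3}. Thus $\|\chi(f)\|^2=4(4q^2+3)$ whenever $\psi$ is nontrivial.
\end{proof}

Theorem~\ref{thm:DF} is now a consequence of Theorem~\ref{thm:char} and Proposition~\ref{prop:DF}. The Wallis--Whiteman array then yields the orders $4(2q^2+1)$ and $4(4q^2+1)$, and Proposition~\ref{prop:border} with $v=4q^2$ yields the order $4(4q^2+3)$. This proves Theorem~\ref{thm:H}.

Our construction does not cover the remaining odd prime powers, namely $q\equiv7\pmod8$. For these, each set $C_j\cup C_{j+4}$ comes from an even number of lines, and $-1$ lies in $C_0$, so Lemmas~\ref{lem:sign} and~\ref{lem:values} both fail. We leave open whether Theorems~\ref{thm:DF} and~\ref{thm:H} hold for all such $q$.

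\begin{thebibliography}{99}

\bibitem{BEW}
B. C. Berndt, R. J. Evans, K. S. Williams, {\it Gauss and Jacobi Sums}, Wiley, New York, 1998.

\bibitem{EKLO}
R. Egan, I. S. Kotsireas, S. London, P. \'O Cath\'ain, Recent progress in the construction of Hadamard matrices, {\tt arXiv:2610.27175}.

\bibitem{GS70}
J.-M. Goethals, J. J. Seidel, A skew Hadamard matrix of order $36$, {\it J. Austral. Math. Soc.} {\bf 11} (1970), 343--344.

\bibitem{LMS06}
K. H. Leung, S. L. Ma, B. Schmidt, New Hadamard matrices of order $4p^2$ obtained from Jacobi sums of order $16$, {\it J. Combin. Theory, Ser. A} {\bf 113} (2006), 822--838.

\bibitem{LM18}
K. H. Leung, K. Momihara, New constructions of Hadamard matrices, {\tt arXiv:1809.05253}.

\bibitem{LMX}
K. H. Leung, K. Momihara, Q. Xiang, A new family of Hadamard matrices of order $4(2q^2+1)$, {\tt arXiv:1907.02623}.

\bibitem{M91}
M. Miyamoto, A construction of Hadamard matrices, {\it J. Combin. Theory, Ser. A} {\bf 57} (1991), 86--108.

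\bibitem{S75}
E. Spence, Hadamard matrices from relative difference sets, {\it J. Combin. Theory, Ser. A} {\bf 19} (1975), 287--300.

\bibitem{WSW}
W. D. Wallis, A. P. Street, J. S. Wallis, {\it Combinatorics: Room Squares, Sum-Free Sets, Hadamard Matrices}, Lecture Notes in Mathematics {\bf 292}, Springer, 1972.

\bibitem{W72}
A. L. Whiteman, Hadamard matrices of order $4(2p+1)$, {\it Notices Amer. Math. Soc.} {\bf 19} (1972), A-681.

\bibitem{XL91}
M.-Y. Xia, G. Liu, An infinite class of supplementary difference sets and Williamson matrices, {\it J. Combin. Theory, Ser. A} {\bf 58} (1991), 310--317.

\bibitem{XL96}
M.-Y. Xia, G. Liu, A new family of supplementary difference sets and Hadamard matrices, {\it J. Statist. Plann. Inference} {\bf 51} (1996), 283--291.

\bibitem{X98}
Q. Xiang, Difference families from lines and half lines, {\it Europ. J. Combin.} {\bf 19} (1998), 395--400.

\end{thebibliography}
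\end{document}
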